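# Every Lorenz system moves à la Poinsot in the remote past

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nucci transformed the Lorenz system with parameters $(\sigma,b,r)=(1/2,1,0)$ into the Euler equations of a torque-free rigid body. We extend this relationship to all $\sigma,b>0$ and all real $r$. As time tends to $-\infty$, every solution outside the global attractor selects a motion à la Poinsot. Unless $(\sigma,b)=(1/2,1)$, its elliptic modulus belongs to an explicit set of at most five values, independent of $r$, and determines the growth rate of the solution. For $(\sigma,b)=(1/2,1)$ and every $r$ we obtain an exact transformation into the Euler top, defined on an open set of full measure. For a region of parameters which contains Lorenz's values $(10,8/3,28)$ we obtain an exact transformation into a free symmetric top, again on an open set of full measure. Thus almost every Lorenz butterfly begins as a spinning coin.

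**Running title:** Lorenz systems in the remote past

## 1 Introduction

The free rotation of a rigid body about a fixed point is among the oldest integrable problems of mechanics. Euler wrote its equations, Poinsot described it by a rolling ellipsoid [1], and Jacobi solved it with elliptic functions [2]. Up to scale and phase, a general motion of a given body is labelled by the modulus of those functions.

Lorenz's model of convection [3] is known for the opposite behaviour. Nevertheless, at $(\sigma,b,r)=(1/2,1,0)$ it has two time-dependent first integrals and an elliptic general solution [4, 5]. Nucci [6] explained this by Lie group analysis, and gave an explicit transformation of that system into the Euler equations. For other parameters her transformation yields a body subjected to a torque, which she studied numerically. The algebraic methods have a limited range: the first integrals of Kuś [7] exist in six special cases, and the invariant algebraic surfaces have been completely classified [8, 9].

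A second link with elliptic functions appears at large $r$, where the Lorenz system is a perturbed pendulum. Robbins [10], Sparrow [11] and Fowler [12] studied that limit by perturbation and averaging methods. Our averaged equations are the homogeneous part of the large-$r$ averaged equations. The slow evolution of the modulus of a damped top is also a classical subject [13].

A third subject is the behaviour of dissipative systems in negative time. Foias, Jolly, Kukavica and Titi [14] used the Lorenz system as a model for such questions about the Navier–Stokes equations. Foias and Jolly [15] studied the solutions whose backward growth is bounded by an eigenvalue of the linear part. They showed that the set belonging to the middle eigenvalue projects onto a plane. Messias [16] described the flow on the Poincaré sphere at infinity.

In this paper we join these subjects. Nucci's body time is $t=2e^{-\tau/2}$, where $\tau$ is the Lorenz time, so the distant future of the top is the remote past of the Lorenz system. In that limit the relationship survives for all positive $\sigma$ and $b$, with no assumption on $r$.

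Theorem 1 finds the limiting modulus and growth rate of every solution outside the global attractor, including those which approach the separatrix. Theorem 2 recovers the phase whenever the modulus is nondegenerate. In the last section we obtain exact transformations and first integrals. Theorem 3 extends Nucci's equivalence from one point to the line $\sigma=1/2$, $b=1$, and shows that in this form it extends no further. Theorem 4 covers Lorenz's own parameters. To our knowledge these results are new. The tools are standard: averaging [17], Ważewski's retraction principle [18] and contraction mappings.

## 2 Tops and pendulums

Consider the Lorenz system
$$\frac{dx}{d\tau}=\sigma(y-x),\qquad \frac{dy}{d\tau}=-xz+rx-y,\qquad \frac{dz}{d\tau}=xy-bz, \tag{1}$$
with $\sigma,b>0$ and $r\in\mathbb R$. Put
$$s=-\tau,\quad X=-x,\quad Y=\sigma y,\quad Z=\sigma(z-r),\quad \rho=b\sigma r,\quad \beta=\frac{1+b}{2}.$$
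With a dot for $d/ds$, the vector $u=(X,Y,Z)$ satisfies
$$\dot u=Q(u)+Lu+(0,0,\rho),\qquad Q=(Y,-XZ,XY),\qquad L=\operatorname{diag}(\sigma,1,b). \tag{2}$$
Unless stated otherwise, limits are taken as $s\to+\infty$. The flow $\Phi_s$ of (2) multiplies volumes by $e^{(\sigma+1+b)s}$.

For $V=X^2+Y^2+(Z-1)^2$ we have
$$\dot V/2=\sigma X^2+Y^2+(Z-1)(bZ+\rho).$$
Hence $\dot V/V$ lies between two positive constants when $V$ is large, and all solutions exist for all time. The bounded solutions fill the global attractor $\mathcal A$, which is compact and invariant, and therefore has measure zero. Every other solution grows exponentially.

The field $Q$ is the Euler top. Indeed, let a body have moments of inertia $I_1<I_2<I_3$. Its Euler equations are $d\Omega_1/dt=\alpha_1\Omega_2\Omega_3$, with $\alpha_1=(I_2-I_3)/I_1$, and their cyclic permutations. The variables $M_i=2|\alpha_j\alpha_k|^{1/2}\Omega_i$, where $\{i,j,k\}=\{1,2,3\}$, satisfy
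$$\frac{d}{dt}(M_1,M_2,M_3)=\tfrac12(-M_2M_3,\ M_3M_1,\ -M_1M_2).$$
Therefore
$$v=\left(M_1,\ -\tfrac12M_2M_3,\ \tfrac14(M_3^2-M_2^2)\right) \tag{3}$$
solves $dv/dt=Q(v)$. The map (3) is onto and only identifies $(M_2,M_3)$ with $(-M_2,-M_3)$. We call the solutions of $dv/dt=Q(v)$ *Poinsot motions*.

Let $D_\lambda(X,Y,Z)=(\lambda X,\lambda^2Y,\lambda^2Z)$. Nucci's theorem says that for $(\sigma,b,r)=(1/2,1,0)$ the solutions of (2) are
$$u(s)=D_{e^{s/2}}\,v(2e^{s/2}),\qquad v\text{ a Poinsot motion}. \tag{4}$$

The field $Q$ has the first integrals
$$A=\tfrac12X^2-Z,\qquad B=\sqrt{Y^2+Z^2}.$$
We measure the size and the shape of a motion by
$$\Lambda=(A^2+B^2)^{1/4},\qquad n=A/B\in[-1,\infty].$$
Note that $\Lambda^4$ is comparable with $X^4+Y^2+Z^2$. The values $n=-1$ and $n=\infty$ give the permanent rotations about the two stable axes, and $n=1$ gives the separatrices. All other values will be called *regular*.

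For regular $n$, the Poinsot motions with $B=1$ are
$$\left(2k\operatorname{cn}t,\ -2k\operatorname{sn}t\operatorname{dn}t,\ 1-2k^2\operatorname{sn}^2t\right),\qquad k^2=\frac{1+n}{2}\quad(|n|<1),$$
$$\left(\pm\tfrac2k\operatorname{dn}\tfrac tk,\ \mp2\operatorname{sn}\tfrac tk\operatorname{cn}\tfrac tk,\ 1-2\operatorname{sn}^2\tfrac tk\right),\qquad k^2=\frac{2}{1+n}\quad(n>1).$$
Let $K,E$ be the complete elliptic integrals. The frequencies of these motions are $\omega(n)=\pi/(2K)$ and $\omega(n)=\pi/(kK)$, respectively. We write the motions as $U(n,\theta)$, with $\theta=\omega t$ modulo $2\pi$. Then $u=D_{e^\ell}U(n,\theta)$ defines coordinates $(\ell,n,\theta)$ on each of the three components of the regular set.

Put $Z=B\cos\varphi$, $Y=-B\sin\varphi$ and $c=\cos\varphi$, so that $X^2=2B(n+c)$. A Poinsot motion is then a pendulum, with $d\varphi/dt=X$. Along (2) we have
$$\dot A=2\sigma A+(2\sigma-b)Z-\rho,\qquad \frac{\dot B}{B}=1+(b-1)c^2+\frac{\rho c}{B}, \tag{5}$$
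$$\dot n=(2\sigma-1)(n+c)-(b-1)c(1+nc)-\frac{\rho(1+nc)}{B}. \tag{6}$$

Let $\langle\cdot\rangle$ denote the time average over $U(n,\cdot)$, and set
$$g=\langle n+c\rangle>0,\qquad C=\langle c^2\rangle,\qquad R=\frac{\langle c(1+nc)\rangle}{g}.$$
Without the terms in $\rho$, the averages of $\dot\ell=\dot B/(2B)$ and of $\dot n$ are
$$\mu(n)=\frac{1+(b-1)C}{2}>0,\qquad f(n)=gF,\quad\text{where } F=2\sigma-1-(b-1)R. \tag{7}$$

On $B=1$, a Poinsot motion satisfies
$$\frac{d(XY)}{dt}=1-2nc-3c^2,\qquad \frac{d(XYZ)}{dt}=c(1-c^2)+2(n+c)(1-2c^2).$$
Both right-hand sides have mean zero. The first identity gives
$$C=\frac{1-2n(g-n)}{3},\qquad R=1-\frac{2n^2}{3}+\frac{2n(n^2-1)}{3g},$$
where $g=n-1+2E/K$ for $|n|<1$, and $g=(1+n)E/K$ for $n>1$. The second gives $gR=\langle(n+c)(5c^2-2)\rangle$, that is,
$$R(n)=\frac1{J(n)}\int(5\cos^2\varphi-2)\sqrt{n+\cos\varphi}\,d\varphi,\qquad J(n)=\int\sqrt{n+\cos\varphi}\,d\varphi. \tag{8}$$
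The integrals are over the part of $[-\pi,\pi]$ where $n+\cos\varphi>0$.

**Lemma 1.** *The function $R$ extends continuously to $[-1,\infty]$, with*
$$R(-1)=3,\qquad R(1)=\tfrac13,\qquad R(\infty)=\tfrac12.$$
*For regular $n$ it satisfies $2gR'=5C-2-R$. There is $n_0\in(0,1)$ such that $R'<0$ on $(-1,n_0)$ and $R'>0$ on $(n_0,1)\cup(1,\infty)$.*

*Proof.* Continuity and the three values follow from (8). Put $S=5C-2$. Since $dt=d\varphi/X$, differentiation of (8) gives $J/J'=2g$ and $(JR)'=J'S$. Hence $2gR'=S-R$.

Let $n>1$. Write $5\cos^2\varphi-2=\frac12+\frac52\cos2\varphi$, and expand $(n+\cos\varphi)^{\pm1/2}$ in powers of $\cos\varphi/n$. Only the positive even powers have nonzero integral against $\cos2\varphi$, and those integrals are positive. Their coefficients are negative for the exponent $1/2$ and positive for the exponent $-1/2$. Thus $R<1/2<S$, and $R'>0$.

Let $|n|<1$. Put $m=k^2$, $\gamma=\langle c\rangle=2E/K-1$, $h=g/2\in(0,m)$ and $w=h^2/(m(1-m))$. The differentiation formulas for $E$ and $K$ give
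$$\frac{d\gamma}{dm}=-(1+w),\qquad \frac{dh}{dm}=\frac{1-w}{2},\qquad \frac{dw}{dm}=\frac{h(m-h)(1-m+h)}{m^2(1-m)^2}>0.$$
So $\gamma'<0$ and $\gamma''<0$. For $n\le0$ we have $\gamma>0$, because $c\ge-n$, and hence $(n\gamma)'>0$. For $n\ge0$ we have $(n\gamma)''<0$. Since $C=(1-2n\gamma)/3$, the derivative $S'$ is negative for $n\le0$ and changes sign at most once.

The function $J(S-R)$ has derivative $JS'$. It tends to $0$ at $n=-1$. It tends to $\frac83J(1)>0$ at $n=1$, where $\gamma\to-1$ and $C\to1$. Therefore it has exactly one zero $n_0$. This zero is positive, and the sign changes there from negative to positive. ∎

We complete the definition of $\mu$, and introduce a second exponent, by
$$\mu(\pm1)=\frac b2,\qquad \mu(\infty)=\sigma,\qquad \nu(n)=\sigma+1+b-5\mu(n).$$
Lemma 1 gives
$$\nu(-1)=\tfrac12F(-1),\qquad \nu(\infty)=-2F(\infty),\qquad \nu(n)=f'(n)\ \text{ at each regular zero of }F. \tag{9}$$

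Next we justify the averaging. The precision of the remainders will be needed for the phase.

**Lemma 2.** *Let $n$ range over a compact interval of regular values, and let $\ell$ be large. A smooth change of $(\ell,n,\theta)$, which differs from the identity by $O(e^{-\ell})$, takes (2) into*
$$\dot\ell=\mu(n)+O(e^{-2\ell}),\qquad \dot n=f(n)+O(e^{-2\ell}),\qquad \dot\theta=e^\ell\omega(n)+O(e^{-\ell}). \tag{10}$$
*The first derivatives of the remainders obey the same bounds.*

*Proof.* Put $\varepsilon=e^{-\ell}$ and $I=(\ell,n)$. System (2) reads
$$\dot I=a(n,\theta)+O(\varepsilon^2),\qquad \dot\theta=\omega/\varepsilon+a_3(n,\theta)+O(\varepsilon^2).$$
Here $a=(a_1,a_2)$ and $a_3$ are the components of $L$, and the mean of $a$ is $\bar a=(\mu,f)$. The reflection $Y\mapsto-Y$ preserves $L$ and acts as $\theta\mapsto-\theta$. Thus $a$ is even in $\theta$ and $a_3$ is odd.

Let $\chi=(\chi_1,\chi_2)$ be the odd periodic solution of $\omega\partial_\theta\chi=\bar a-a$. The variable $I^1=I+\varepsilon\chi$ satisfies
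$$\dot I^1=\bar a(n^1)+\varepsilon\left[-a_1\chi+a_2\partial_n\chi+a_3\partial_\theta\chi-\chi_2\bar a'\right]+O(\varepsilon^2).$$
The bracket is odd, so it has mean zero and is removed by a further correction $\varepsilon^2\chi^*(n,\theta)$. In terms of the corrected variables $(\tilde\ell,\tilde n)$,
$$\dot\theta=e^{\tilde\ell}\omega(\tilde n)+\left[a_3-\omega\chi_1-\omega'\chi_2\right]+O(\varepsilon).$$
This bracket is also odd, and is removed by a correction $\varepsilon\chi_3(n,\theta)$ of $\theta$. Each remainder is the indicated power of $\varepsilon$ times a smooth function of $(\varepsilon,n,\theta)$, which gives the bounds on the derivatives. ∎

## 3 Before the butterfly

In this section $(\sigma,b)\ne(1/2,1)$. By Lemma 1, the set
$$\Sigma=\{-1,1,\infty\}\cup\{n:F(n)=0\}$$
has at most five elements. It does not depend on $r$.

**Theorem 1.** *Let $\sigma,b>0$, $(\sigma,b)\neq(1/2,1)$ and $r\in\mathbb R$.*

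*(a) For every solution outside $\mathcal A$ there is $n_*\in\Sigma$ such that*
$$n(s)\to n_*,\qquad s^{-1}\log\Lambda(s)\to\mu(n_*).$$
*If $n_*=\infty$, then either $B$ is bounded or $s^{-1}\log B\to\beta$.*

*(b) Every element of $\Sigma$ occurs.*

*(c) Let $n_*$ be $-1$, $\infty$ or a zero of $F$. The initial points with limit $n_*$ form an open set if $\nu(n_*)<0$, and a null set if $\nu(n_*)>0$.*

*(d) If $2\sigma+2>3b$, the solutions with $n_*=-1$ lie on the $z$-axis. If $b\ne6\sigma-2$, the solutions with $n_*=1$ approach the $z$-axis faster than any exponential, and they form a null set.*

For $b\ne1$ put $\kappa=(2\sigma-1)/(b-1)$ and $R_0=R(n_0)<1/3$. Let $n_-<n_0<n_+$ be the roots of $R(n)=\kappa$, when they exist. Theorem 1 and (9) give the following limits for almost every solution. Each listed limit is attained on a nonempty open set.

| | $b>1$ | $b<1$ |
|---|---|---|
| $\kappa>3$ | $\infty$ | $-1$ |
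| $1/2<\kappa<3$ | $-1$ or $\infty$ | $n_-$ |
| $R_0<\kappa<1/2$ | $-1$ or $n_+$ | $n_-$ or $\infty$ |
| $\kappa<R_0$ | $-1$ | $\infty$ |

For $b=1$, almost every solution has limit $\infty$ if $\sigma>1/2$, and limit $-1$ if $\sigma<1/2$.

The Euclidean norm of a solution has growth exponent $2\mu(n_*)$ when $n_*<\infty$. When $n_*=\infty$ the exponent is $\sigma$ or $\max(\sigma,\beta)$. These exponents need not be eigenvalues of $L$. For example, if $b=2\sigma<1$, then $n_-=0$ and $C(0)=1/3$. Almost every solution then selects $k^2=1/2$ and has exponent $2(\sigma+1)/3$.

*Proof of (a).* Lemma 2 has the following consequence. Let $f\neq0$ on a compact interval of regular values. Once $V$ is large enough, a solution can neither cross that interval against the sign of $f$ nor remain in it forever. We call such an interval a *barrier*.

If $\liminf n<\limsup n$, some barrier is crossed infinitely often in both directions, which is impossible. So $n$ converges. Its limit is not interior to a barrier, and hence belongs to $\Sigma$.

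Suppose $n_*<\infty$, so that $B$ is comparable with $\Lambda^2$. For large $s_1$ put $\lambda=B(s_1)^{1/2}$. On a fixed interval $0\le t\le T$, the function $D_{1/\lambda}u(s_1+t/\lambda)$ solves $dv/dt=Q(v)+O(1/\lambda)$. It is therefore uniformly close to a Poinsot motion on the compact set $B=1$, $n=n_*$.

On that set the average of $c^2$ over $[0,T]$ tends uniformly to $C(n_*)$ as $T\to\infty$, where $C(\pm1)=1$. For $n_*=1$ this holds because the integral of $1-c^2=Y^2$ along a separatrix is finite. Cover the $s$-axis by consecutive intervals of this kind, and then let $T\to\infty$. We find that the mean of $c^2$ along the solution is $C(n_*)$. Now (5) gives the growth rate.

Suppose $n_*=\infty$. Then (5) gives $\dot A/A\to2\sigma$. By (5), $B$ increases exponentially once it exceeds $|\rho|/\min(1,b)$, so it is either bounded or tends to infinity. In the latter case $\dot\varphi=X+O(1)$, and
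$$\frac{d}{ds}\,\frac{\sin2\varphi}{2X}=\cos2\varphi+o(1).$$
The mean of $c^2$ is therefore $1/2$, and (5) gives $s^{-1}\log B\to\beta$.

*Proof of (b).* Solutions on the $z$-axis give the limits $\pm1$. The regular zeros of $F$ occur by Theorem 2 below, whose proof does not use (b).

For the limit $\infty$, fix $B_0>|\rho|/\min(1,b)$. In the cylinder $B\le B_0$, $X\ge2B_0/\sigma$ we have $\dot X\ge\sigma X/2$. On its side we have $\dot B>0$. If every solution starting on its base reached the side, the values of $(Y,Z)$ at exit would define a retraction of a disc onto its boundary. Hence some solution stays in the cylinder, and for it $n\to\infty$.

*Proof of (c).* Let $\nu(n_*)<0$. By (9), $f$ points towards $n_*$ from each available side. This is also true when $n_*=1$ is a zero of $F$: then $b=6\sigma-2$, and $\nu=4-8\sigma<0$ gives $b>1$, so Lemma 1 applies.

Choose barriers which separate $n_*$ from the rest of $\Sigma$. A solution with limit $n_*$ eventually lies on their inner side with $V$ large. So do all nearby solutions, which must then have the same limit.

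Let $\nu(n_*)>0$, and choose $\mu_1>\mu(n_*)$ with $5\mu_1<\sigma+1+b$. The set $\Lambda\le\lambda$ has volume proportional to $\lambda^5$. Thus the set of points satisfying $\Lambda(\Phi_su)\le e^{\mu_1s}$ for all $s\ge j$ has volume $O(e^{(5\mu_1-\sigma-1-b)s})$ for every such $s$, and is null. By (a), the union of these sets over $j$ contains all points with limit $n_*$.

*Proof of (d).* In the variables $(X,Y,A)$, system (2) is
$$\dot X=Y+\sigma X,\qquad \dot Y=AX-\tfrac12X^3+Y,\qquad \dot A=bA+(\sigma-\tfrac b2)X^2-\rho.$$
For constants $\alpha,\lambda$ put
$$G=B^2-A^2+\alpha XY=Y^2-AX^2+\tfrac14X^4+\alpha XY.$$
Direct differentiation gives
$$\dot G-\lambda G=d_1Y^2+d_2AX^2+d_3X^4+\rho X^2+\alpha(\sigma+1-\lambda)XY, \tag{11}$$
where
$$d_1=2+\alpha-\lambda,\qquad d_2=\lambda+\alpha-2\sigma-b,\qquad d_3=\tfrac b2-\tfrac\alpha2-\tfrac\lambda4.$$
We may prescribe $d_1$ and $d_2$ freely, and we always have
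$$d_1+3d_2+8d_3=b+2-6\sigma.$$
Since the $z$-axis is invariant, we may assume that $(X,Y)$ never vanishes.

Suppose $n_*=-1$. Choose $d_1=d_2=0$, so that $\lambda=\sigma+1+b/2$. Here $A\to-\infty$ and $X^2=o(|A|)$. Hence $G=(1+o(1))(Y^2+|A|X^2)$, and (11) gives $\dot G/G\to\lambda$. But $G=O(\Lambda^4)$, so (a) implies $\lambda\le2b$. This means $2\sigma+2\le3b$, and proves the first assertion.

Suppose $n_*=1$ and $b\ne6\sigma-2$. Then
$$A\to+\infty,\qquad \dot A=O(A),\qquad X^2+|Y|=O(A),\qquad G=o(A^2).$$
Choose $d_1=d_2=d_3=(b+2-6\sigma)/12$, and put $P=Y^2+AX^2+X^4$. Both $X^2$ and $XY$ are $o(P)$. After changing the sign of $G$ if necessary, (11) becomes
$$\dot G=\lambda G+(d+o(1))P,\qquad d>0. \tag{12}$$
So $Ge^{-\lambda s}$ is eventually strictly increasing, and $G$ eventually has a fixed nonzero sign. Put $q=P/|G|$. For large $s$ we have $q\ge1/2$ and $\dot G/G=O(q)$. We claim that
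$$\frac1s\int^sq\,ds\to\infty. \tag{13}$$

To prove this, take a smooth function $\eta$ with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Set
$$\xi=\frac{\sqrt A\,XY}{|G|},\qquad \psi=\frac{\eta(X^2/A)}{\sqrt A}\arctan\xi.$$
Then $|\xi|\le q/2$ and $\psi\to0$. Where $X^2\le A$ and $s$ is large,
$$\frac{d(XY)}{ds}=Y^2+AX^2-\tfrac12X^4+(\sigma+1)XY\ge\tfrac15P.$$
Thus the derivative of $XY$ contributes at least $\eta q/(5(1+\xi^2))\ge\eta/(25q)$ to $\dot\psi$. The derivatives of $\sqrt A$ and of $G$ contribute $O(q/\sqrt A)=o(q)$.

The derivative of $\eta$ contributes $O(1)$, and only where $X^2\ge A/2$. In that region $q\ge A^2/(2|G|)\to\infty$. So both this contribution and $(1-\eta)/q$ are $o(q)$. Altogether,
$$\dot\psi\ge\frac1{25q}-o(q).$$
Integration gives $\int^sq^{-1}=o\left(\int^sq\right)$. The Cauchy–Schwarz inequality now gives $s^2=o\big((\int^sq)^2\big)$, which is (13).

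If $G>0$, then (12) and (13) imply $s^{-1}\log G\to+\infty$, contrary to (a). Hence $G<0$, and the same formulas give $s^{-1}\log|G|\to-\infty$. By (12),
$$\int_s^\infty P(s')e^{-\lambda s'}ds'\le\frac2d\,|G(s)|e^{-\lambda s}.$$
Also $\dot P=O(\sqrt A\,P)$, so $P$ changes by a bounded factor over an interval of length $A^{-1/2}$. Therefore $P$, and with it $X$ and $Y$, decays faster than any exponential.

Finally, such a solution eventually lies in the box $|X|,|Y|\le1$, $|Z|\le e^{(b+1/2)s}$. The volume of this box is $o(e^{(\sigma+1+b)s})$, so the argument of (c) shows that these solutions form a null set. ∎

## 4 Keeping time with the top

Theorem 1 identifies the orbit of the top. We now find the position on that orbit. In this section $(\sigma,b)=(1/2,1)$ is allowed.

Dropping the remainders in (10) gives
$$\dot\ell=\mu(n),\qquad \dot n=f(n),\qquad \dot\theta=e^\ell\omega(n), \tag{14}$$
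which is solved by three quadratures. For a solution of (14) defined for large $s$, we call $\bar u=D_{e^\ell}U(n,\theta)$ a *modulated Poinsot motion*. When $(\sigma,b)=(1/2,1)$ we have $f\equiv0$ and $\mu\equiv1/2$, and these are exactly the regular motions (4).

We say that $u$ and $\bar u$ are *asymptotic* if $D_{1/\Lambda(u)}(u-\bar u)\to0$. This requires the phases to agree in the limit, although the frequency grows exponentially.

**Theorem 2.** *Let $\sigma,b>0$ and $r\in\mathbb R$. Let $n_*$ be a regular zero of $f$, and write $\mu=\mu(n_*)$ and $\nu=\nu(n_*)$.*

*Every Lorenz solution outside $\mathcal A$ with $n\to n_*$ is asymptotic to a modulated Poinsot motion. Conversely, every modulated Poinsot motion with $n\to n_*$ is asymptotic to a Lorenz solution.*

*If $\nu\ne0$, each such Lorenz solution has the form*
$$u(s)=D_{e^{\mu s}}\big[v(t(s))+o(1)\big],\qquad t(s)\sim e^{\mu s}/\mu, \tag{15}$$
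*where $v$ is a Poinsot motion with $n=n_*$. If $\nu>0$ or $\nu<-\mu$, one can take $t(s)=e^{\mu s}/\mu$.*

Formula (15) is Nucci's formula (4), with the exponent $1/2$ replaced by $\mu$.

*Proof.* Let $(\ell,n,\theta)$ solve one of the systems (10) and (14), with $\ell\to\infty$ and $n\to n_*$. We look for a solution of the other system which differs from it by $(\Delta_\ell,\Delta_n,\Delta_\theta)$. Write the equations for the differences as
$$\dot\Delta_n=\nu\Delta_n+h_n,\qquad \dot\Delta_\ell=h_\ell,\qquad \dot\Delta_\theta=h_\theta.$$
Fix $p\in(1,2)$ with $\nu+p\mu\ne0$. On $[s_0,\infty)$ use the norms
$$\|\Delta_n\|=\sup e^{p\ell}|\Delta_n|,\qquad \|\Delta_\ell\|=\sup e^{p\ell}|\Delta_\ell|,\qquad \|\Delta_\theta\|=\sup e^{(p-1)\ell}|\Delta_\theta|.$$
Consider the integral equations
$$\Delta_n=\int_{s_1}^se^{\nu(s-s')}h_n\,ds',\qquad \Delta_\ell=-\int_s^\infty h_\ell\,ds',\qquad \Delta_\theta=-\int_s^\infty h_\theta\,ds', \tag{16}$$
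where $s_1=\infty$ if $\nu+p\mu>0$, and $s_1=s_0$ otherwise. Since $\dot\ell\to\mu>0$, the three linear integral operators are bounded in these norms, uniformly for large $s_0$.

By Lemma 2, the right-hand side of (16) at $\Delta=0$ has norm $O(e^{-(2-p)\ell(s_0)})$. On bounded sets its matrix of Lipschitz constants, in the order $(n,\ell,\theta)$, is
$$\begin{pmatrix}o(1)&o(1)&o(1)\\ O(1)&o(1)&o(1)\\ O(1)&O(1)&o(1)\end{pmatrix}\qquad(s_0\to\infty).$$
The first entry is small because $f'(n)\to\nu$. The bounded entries come from $\mu(n)$ and $e^\ell\omega(n)$. The last column comes from the remainders in (10), and is $O(e^{-\ell(s_0)})$.

Use the norm $\|\Delta_n\|+\epsilon\|\Delta_\ell\|+\epsilon^2\|\Delta_\theta\|$, with $\epsilon$ small and then $s_0$ large. In this norm (16) is a contraction of the unit ball. Its fixed point tends to zero as $s\to\infty$, which proves the first two assertions.

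If $\nu>0$, a solution of (14) which converges to $n_*$ has $n\equiv n_*$, and (15) is immediate. If $\nu<0$, then for some $\ell_0$,
$$n=n_*+O(e^{\nu s}),\qquad \ell=\ell_0+\mu s+O(e^{\nu s}),\qquad \dot\theta=e^{\ell_0}\omega(n_*)e^{\mu s}\big(1+O(e^{\nu s})\big).$$
This gives (15), with $t=\theta/(e^{\ell_0}\omega(n_*))$. When $\nu<-\mu$ the error in $\dot\theta$ is integrable. Then $t-e^{\mu s}/\mu$ converges, and its limit can be absorbed in $v$. ∎

## 5 Exact transformations and first integrals

When asymptotic data determine a solution uniquely, they provide first integrals and an exact transformation into a top. We carry this out in two cases. Outside $\mathcal A$ the flow has a global cross-section, so abstract conjugacies are easy to produce. The transformations below are singled out by the asymptotics of the solutions.

Let first $\sigma=1/2$ and $b=1$. Equations (5) give $\dot A=A-\rho$ and $|\dot B-B|\le|\rho|$. Hence
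$$A_\infty=\lim e^{-s}A,\qquad B_\infty=\lim e^{-s}B$$
are continuous functions of the initial point, and
$$|A-A_\infty e^s|\le|\rho|,\qquad |B-B_\infty e^s|\le|\rho|. \tag{17}$$
For $r=0$, the quantities $A_\infty$ and $B_\infty^2$ are, up to constant factors, the two integrals of Segur [4]. Put
$$\mathcal U_r=\{B_\infty>0,\ A_\infty\ne\pm B_\infty\}.$$
In particular, $\mathcal U_0$ is the set where $n$ is regular.

**Theorem 3.** *Let $\sigma=1/2$, $b=1$ and $r\in\mathbb R$. The set $\mathcal U_r$ is open, invariant and of full measure in $\mathbb R^3$. There is a unique map $W:\mathcal U_r\to\mathcal U_0$ such that $\Phi_su$ is asymptotic to the motion (4) with $v(2)=W(u)$. This map is a homeomorphism, and*
$$W(\Phi_su)=D_{e^{s/2}}\,v(2e^{s/2})\qquad\text{for all }s. \tag{18}$$
*For no other positive pair $(\sigma,b)$, whatever the value of $r$, do the solutions outside $\mathcal A$ have infinitely many limiting moduli.*

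Thus $W$, followed by Nucci's transformation, takes the Lorenz system with any $r$ exactly into the Euler equations. For $r=0$ the map $W$ is the identity.

*Proof.* Openness and invariance are clear. The map $D_{e^{-s/2}}\Phi_s$ preserves volume. Consider the points outside $\mathcal U_r$ with $|A_\infty|,B_\infty\le j$. By (17), this map sends them into neighbourhoods which shrink to the compact null set
$$\{|A|=B\le j\}\cup\{B=0,\ |A|\le j\}.$$
Hence the complement of $\mathcal U_r$ is null.

On $\mathcal U_r$ we have $n\to A_\infty/B_\infty$ locally uniformly. In the coordinates of Lemma 2, the quantities
$$\ell-\tfrac s2,\qquad n,\qquad \theta-2e^\ell\omega(n)$$
have derivatives $O(e^{-s})$, $O(e^{-s})$ and $O(e^{-s/2})$, respectively. They therefore converge locally uniformly. The same three quantities are constant on the motions (4) and distinguish them within each component of $\mathcal U_0$. So $W$ exists, is unique and is continuous. It is onto by Theorem 2.

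These estimates also show that a Lorenz solution differs from its asymptotic motion by $O(e^{-2\ell})$ in $(\ell,n)$ and by $O(e^{-\ell})$ in $\theta$. For large $s_0$ the difference is therefore the unique fixed point of (16), with $\nu=0$. Thus $W$ is injective, and it is a homeomorphism by invariance of domain.

Identity (18) follows from uniqueness by shifting $s$. The last assertion is Theorem 1(a). ∎

At Lorenz's parameters the selected motion is instead a rotation about the first axis. The oscillation about that axis is small compared with the rotation, but it can be determined completely.

**Theorem 4.** *Let $b>0$, $2\sigma>1+b$ and $r\in\mathbb R$. Let $\mathcal U$ be the set of initial points with $n_*=\infty$. Every solution of (1) in $\mathcal U$ satisfies, as $\tau\to-\infty$,*
$$x=c_1e^{-\sigma\tau}+o(1),\qquad y+iz=e^{-\beta\tau}\left[c_2\exp\!\left(-\frac{ic_1}{\sigma}e^{-\sigma\tau}\right)+o(1)\right]. \tag{19}$$
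*The map $(c_1,c_2)$ is a homeomorphism of the open set $\mathcal U$ onto $(\mathbb R\setminus\{0\})\times\mathbb C$.*

*If also $b\ge1$ and $2\sigma+2>3b$, then $\mathcal U$ has full measure in $\mathbb R^3$. Its complement consists of $\mathcal A$ and of solutions which approach the $z$-axis faster than any exponential as $\tau\to-\infty$.*

*Proof.* Put $\zeta=Y+iZ$ and $a=\operatorname{sgn}(X)\sqrt{2A}$. We work where $|a|$ is large and $|\zeta|\le a^2/4$. There $X=a(1+2Z/a^2)^{1/2}$, and
$$\dot a=\sigma a+\frac{(2\sigma-b)Z-\rho}{a},\qquad \dot\zeta=(iX+\beta)\zeta+\frac{1-b}{2}\bar\zeta+i\rho.$$
The substitution
$$w=\zeta+\frac1a\left(\frac{1-b}{4i}\bar\zeta+\rho\right)$$
gives
$$\dot a=\sigma a+E_1,\qquad \dot w=(ia+\beta)w+E_2,\qquad E_j=O\!\left(\frac{(1+|w|)^j}{|a|}\right).$$
A derivative in $w$ or $\bar w$ divides the bound on $E_j$ by $1+|w|$. A derivative in $a$ divides it by $|a|$.

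Given $c_1\ne0$, write
$$a=-c_1e^{\sigma s}+\Delta,\qquad w=\Gamma(s)\,\phi,\qquad \Gamma(s)=\sigma\exp\!\left(\beta s-\frac{ic_1}{\sigma}e^{\sigma s}\right).$$
Then $\dot\Delta=\sigma\Delta+E_1$ and $\dot\phi=i\Delta\phi+E_2/\Gamma$. Consider the integral equations
$$\Delta(s)=-\int_s^\infty e^{\sigma(s-s')}E_1\,ds',\qquad \phi(s)=c_2-\int_s^\infty\left(i\Delta\phi+\frac{E_2}{\Gamma}\right)ds'. \tag{20}$$

For bounded $\Delta$ and $\phi$, the terms $E_1$ and $E_2/\Gamma$ are $O(e^{-(\sigma-\beta)s})$, and so are their Lipschitz constants. Fix $0<\delta<\sigma-\beta$. For large $s_0$, the system (20) is a contraction of the unit ball for the norm
$$\sup_{s\ge s_0}e^{\delta s}|\Delta|+\sup_{s\ge s_0}|\phi-c_2|.$$
This holds locally uniformly in $(c_1,c_2)$. The right-hand side is continuous in these parameters, by dominated convergence and the strict inequality $\delta<\sigma-\beta$. We obtain a solution satisfying (19), which depends continuously on $(c_1,c_2)$. It lies in $\mathcal U$ because $\beta<\sigma$.

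Conversely, take a solution in $\mathcal U$. Theorem 1(a) gives
$$|a|=e^{(\sigma+o(1))s},\qquad 1+|w|\le e^{(\beta+o(1))s}.$$
Thus $\dot a/a-\sigma$ is integrable, and $-ae^{-\sigma s}$ has a limit $c_1\ne0$. The first equation of (20) follows. Both $\Delta$ and $E_2/\Gamma$ are then $O(e^{-(\sigma-\beta-o(1))s})$, so $\phi$ is bounded and has a limit $c_2$. For large $s_0$ our solution is the fixed point of (20).

We have a continuous bijection from $(\mathbb R\setminus\{0\})\times\mathbb C$ onto $\mathcal U$. By invariance of domain, $\mathcal U$ is open and the bijection is a homeomorphism.

Under the additional hypotheses, Lemma 1 gives $F>0$ on $[-1,\infty]$. So $\Sigma=\{-1,1,\infty\}$ and $b\ne6\sigma-2$. The last assertions follow from Theorem 1(d). ∎

Regard $c_1$ and $c_2$ as functions of the point $(x,y,z)\in\mathcal U$. Shifting $\tau$ in (19) shows that
$$c_1e^{\sigma\tau},\qquad c_2e^{\beta\tau},\qquad c_2\,|c_1|^{-\beta/\sigma}$$
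are first integrals of (1) on $\mathcal U$. Consequently the transformation
$$t=\frac{e^{-\sigma\tau}}{\sigma},\qquad \Omega_1=-c_1e^{\sigma\tau},\qquad \Omega_2+i\Omega_3=c_2e^{\beta\tau}e^{-ic_1/\sigma}$$
takes the Lorenz system on $\mathcal U$ exactly into
$$\frac{d\Omega_1}{dt}=0,\qquad \frac{d\Omega_2}{dt}=-\Omega_1\Omega_3,\qquad \frac{d\Omega_3}{dt}=\Omega_1\Omega_2.$$
These are the Euler equations of a free body with $I_1=2I_2=2I_3$, such as a coin.

All the hypotheses of Theorem 4 hold for $\sigma=10$, $b=8/3$ and every $r$. At these values an unbounded solution grows in negative time either like $e^{10|\tau|}$ or like $e^{8|\tau|/3}$. The solutions of growth $O(e^{b|\tau|})$, which correspond to the middle eigenvalue in [15], are precisely those in $\mathcal A$ and those which approach the $z$-axis. They form a null set.

The transformations of Theorems 3 and 4 are defined by limits, and we have proved only that they are homeomorphisms. Their domains exclude $\mathcal A$, so they are compatible with chaos on the attractor. For the nonregular limits not covered by Theorem 4, we have determined the modulus and the growth rate but not a phase.
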